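\documentclass[aps,preprint,prb]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exact Centripetal Force Law and Unique Quantization of Motion
Constrained on Submanifolds of Any Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a particle on an arbitrary smooth submanifold of Euclidean space, we give
the quantum generalized centripetal force law in closed form. It contains only
the momenta, the tangent projector and its gradient. With no ansatz for the
Hamiltonian, the enlarged canonical quantization scheme then has the geometric
momentum and potential as its only solution, up to Aharonov--Bohm phases and a
constant. The potential is not an artifact of this ordering: no real, Hermitian
and covariant ordering of d'Alembert's principle whose coefficients depend only
on the tangent plane admits another one. If the coefficients may depend on
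curvature, or need not be covariant, other potentials appear. When the particle
carries transverse angular momentum, the scheme also yields the non-Abelian
gauge field of the confining technique.
\end{abstract}

\maketitle

\textit{Introduction} When a strong potential squeezes a particle of mass $\mu$
onto a smooth connected $d$-dimensional submanifold $\Sigma\subset E^{N}$, the
resulting quantum mechanics depends on the embedding. Let $\nabla_{a}$ be the
covariant derivative of the induced metric, $\mathbf{e}_{a}=\nabla_{a}\mathbf{x}$
the tangent vectors, $\mathbf{h}_{ab}=\nabla_{a}\nabla_{b}\mathbf{x}$ the second
fundamental form, and $\mathbf{M}=\mathbf{h}_{a}{}^{a}$ the mean curvature vector
(a sum, not an average). The indices $a,b,c$ are intrinsic. The indices
$i,j,k,l,m$ label Cartesian components, which $\nabla_{a}$ treats as scalars, and
repeated indices are summed. For the ground state of an isotropic transverse
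well, this confining technique gives the geometric momentum and potential,
\cite{jk,dacosta,liu11,sj}
\begin{equation}
\mathbf{p}=-i\hbar\Big(\nabla_{\Sigma}+\frac{\mathbf{M}}{2}\Big),\quad
H=-\frac{\hbar^{2}}{2\mu}\Delta+V_{g},\quad
V_{g}=\frac{\hbar^{2}}{8\mu}\big(\mathbf{M}^{2}
-2\,\mathbf{h}_{ab}\cdot\mathbf{h}^{ab}\big),\label{geo}
\end{equation}
where $\nabla_{\Sigma}=\mathbf{e}^{a}\nabla_{a}$ and $\Delta=\nabla^{a}\nabla_{a}$.
On a $2D$ surface in $E^{3}$ with principal curvatures $\kappa_{1},\kappa_{2}$,
this is $V_{g}=-\hbar^{2}(\kappa_{1}-\kappa_{2})^{2}/8\mu$. For $N-d\geq2$, a
degenerate transverse level couples in addition to a gauge field.
\cite{maraner,mitchell,fh,sj}

It is an old problem to obtain these results from Dirac's theory of constraints.
\cite{dirac} Substituting the momenta into $H_{c}=\mathbf{p}^{2}/2\mu$ does not
give $V_{g}$. \cite{homma,ikegami,golovnev} Liu and coworkers therefore proposed
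an \textit{enlarged canonical quantization scheme}, in which $H$ is an unknown
and the brackets $[\mathbf{x},H_{c}]_{D}$ and $[\mathbf{p},H_{c}]_{D}$ are
quantized along with the fundamental ones. \cite{liu11,liu13} The bracket
$[\mathbf{p},H_{c}]_{D}$ is the generalized centripetal force law (GCFL). For
$2D$ surfaces, Liu \cite{liu16} made $V_{g}$ compatible with the GCFL by
inserting dummy factors $e^{\pm q_{i}}$. The $q_{i}$ obey differential equations
that must be solved anew for each surface. Closed solutions were obtained for
some cylinders and the torus, and the admissibility of other potentials was left
open.

The closest later result is that of Lian, Hu and Liu. \cite{lhl} For a
hypersurface with unit normal $\mathbf{n}$, and with the ansatz
$H=-\hbar^{2}\Delta/2\mu+V$, they showed that one particular symmetrization of
$\mathbf{n}\wedge\dot{\mathbf{p}}=0$ forces $V=V_{g}+\mathrm{const}$. The idea of
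fixing the potential by the direction of the force is theirs. The normal
component of the GCFL remained unsatisfied: the orderings examined leave a
residual force, which was interpreted as a breakdown of the Ehrenfest theorem.
\cite{force,ehrenfest} In higher codimension the geometric momentum is known,
\cite{abe} and the force on a space curve has been computed from the given
Hamiltonian. \cite{shikakhwa} There we know of no derivation of $V_{g}$, or of
the gauge field, from the commutation relations on a general $\Sigma$.

Let $P_{ij}=e_{i}^{a}e_{aj}$ be the tangent projector, $Q=1-P$ the normal one,
and $\partial_{i}=e_{i}^{a}\nabla_{a}$ the components of $\nabla_{\Sigma}$. The
Dirac brackets are $[x_{i},x_{j}]_{D}=0$ and
\begin{gather}
[x_{i},p_{j}]_{D}=P_{ij},\qquad
[p_{i},p_{j}]_{D}=(\partial_{j}P_{ik}-\partial_{i}P_{jk})p_{k},\qquad
[x_{i},H_{c}]_{D}=p_{i}/\mu,\\
\dot{p}_{i}=[p_{i},H_{c}]_{D}=(\partial_{l}P_{ik})p_{l}p_{k}/\mu.\label{gcfl}
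\end{gather}
The GCFL (\ref{gcfl}) is the time derivative of $\mathbf{p}=P\mathbf{p}$,
combined with d'Alembert's principle $P\dot{\mathbf{p}}=0$.

We take as wave functions the smooth compactly supported sections of a Hermitian
vector bundle of finite rank over $\Sigma$; ordinary scalar wave functions are
the simplest case. The $x_{i}$ act by multiplication. Of $p_{i}$ and $H$ we assume
only that they are Hermitian operators mapping this space into itself, and that
\begin{equation}
[x_{i},p_{j}]=i\hbar P_{ij},\qquad[x_{i},H]=i\hbar p_{i}/\mu.\label{kin}
\end{equation}
With the notation $A\circ B=(AB+BA)/2$, the findings of this Letter are the
following.

(I) \textit{On every }$\Sigma$\textit{, the relations (\ref{kin}) and the quantum
GCFL}
\begin{equation}
[p_{i},H]=\frac{i\hbar}{\mu}\,(\delta_{ij}+P_{ij})\circ
\Big\{\big((\partial_{l}P_{jk})\circ p_{l}\big)\circ p_{k}\Big\}\label{main}
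\end{equation}
\textit{hold if and only if}
\begin{equation}
\mathbf{p}=-i\hbar\Big(\mathbf{e}^{a}D_{a}+\frac{\mathbf{M}}{2}\Big),\qquad
H=-\frac{\hbar^{2}}{2\mu}D^{a}D_{a}+V_{g}+W_{0},\label{sol}
\end{equation}
\textit{where }$D$\textit{ is a flat unitary connection and }$W_{0}$\textit{ is a
covariantly constant Hermitian matrix. In that case}
$[p_{i},p_{j}]=i\hbar(\partial_{j}P_{ik}-\partial_{i}P_{jk})\circ p_{k}$
\textit{holds as well.}

Equation (\ref{main}) is an ordering of (\ref{gcfl}), because $1+P$ leaves the
classical force unchanged. For scalar wave functions, (\ref{sol}) is (\ref{geo})
up to a gauge transformation, Aharonov--Bohm phases and an additive constant.

(II) \textit{Replace (\ref{main}) by any covariant ordering of d'Alembert's
principle, as defined in Case 3. Then there is either no solution, or the
solutions are exactly (\ref{sol}). The ordering}
$P_{ij}\circ(P_{jk}\circ[p_{k},H])=0$ \textit{is solvable on every }$\Sigma$.

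(III) \textit{For a particle with transverse angular momentum, the corresponding
relations, given in Case 4, determine the Hamiltonian of the confining technique
with its gauge field, again up to Aharonov--Bohm phases and a constant.}

We first compute the force operator, and then pass from cylinders to the general
submanifold. In the calculations we set $\hbar=\mu=1$.

\textit{The force operator} The general solution of (\ref{kin}) is
\begin{equation}
\mathbf{p}=-i(\mathbf{e}^{a}D_{a}+\mathbf{M}/2),\qquad
H=-\tfrac{1}{2}D^{2}+W,\qquad D^{2}\equiv D^{a}D_{a},\label{gen}
\end{equation}
with an arbitrary unitary connection $D$ and Hermitian matrix function $W$. (On
intrinsic indices, $D_{a}$ acts as $\nabla_{a}$.) These operators satisfy
(\ref{kin}), since $[D^{2},\mathbf{x}]=2\mathbf{e}^{a}D_{a}+\mathbf{M}$. The
converse is a curved version of Feynman's argument for minimal coupling.
\cite{dyson}

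To prove it, fix $\mathbf{y}\in\Sigma$. A wave function that vanishes at
$\mathbf{y}$ can be written as $(x_{i}-y_{i})\psi_{i}$, and one that vanishes
there with its first derivatives as $(x_{i}-y_{i})(x_{j}-y_{j})\psi_{ij}$. Near
$\mathbf{y}$ this is Taylor's formula, with $d$ of the $x_{i}$ as coordinates;
away from $\mathbf{y}$ one divides by $|\mathbf{x}-\mathbf{y}|^{2}$. Hence, if an
operator $Y$ commutes with all $x_{i}$, then $(Y\psi)(\mathbf{y})$ depends only on
$\psi(\mathbf{y})$, and $Y$ is a matrix function.

Now let $\mathbf{p}^{0},H^{0}$ be (\ref{gen}) for some connection $D^{0}$. By
(\ref{kin}), $\mathbf{b}=\mathbf{p}-\mathbf{p}^{0}$ is a Hermitian matrix
function, and $Y=H-H^{0}$ obeys $[x_{i},Y]=ib_{i}$. It follows that
$(Y\psi)(\mathbf{y})=0$ for every $\psi=(x_{i}-y_{i})(x_{j}-y_{j})\psi_{ij}$. If
$\mathbf{v}$ is normal at $\mathbf{y}$, then
$\psi=\mathbf{v}\cdot(\mathbf{x}-\mathbf{y})\chi$ has this form for any wave
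function $\chi$, while
$(Y\psi)(\mathbf{y})=-i\mathbf{v}\cdot\mathbf{b}\,\chi(\mathbf{y})$. So
$\mathbf{b}=\mathbf{e}^{a}b_{a}$ is tangential. With $D_{a}=D_{a}^{0}+ib_{a}$ the
momentum has the form (\ref{gen}). Then $H+D^{2}/2$ commutes with all $x_{i}$,
which completes the proof of (\ref{gen}).

We need some consequences of the Leibniz rule. Let $f,g$ be scalar functions,
$t^{ab}$ a symmetric tensor, and $w_{k}$ matrix functions, with
$w^{a}=e_{k}^{a}w_{k}$. Then
\begin{gather}
w_{k}\circ p_{k}=-i\big(w^{a}D_{a}+\tfrac{1}{2}(D_{a}w^{a})\big),\qquad
f\circ(w_{k}\circ p_{k})=(fw_{k})\circ p_{k},\label{j1}\\
f\circ(D_{a}t^{ab}D_{b})=D_{a}ft^{ab}D_{b}
+\tfrac{1}{2}\nabla_{a}(t^{ab}\nabla_{b}f),\label{j2}\\
[f,[g,D_{a}t^{ab}D_{b}]]=2t^{ab}\nabla_{a}f\,\nabla_{b}g.\label{j3}
\end{gather}
Write $\dot{A}=i[H,A]$ and $D_{l}=e_{l}^{a}D_{a}$. For a matrix function $A$,
(\ref{j1}) gives
\begin{equation}
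P_{jk}\circ p_{k}=p_{j},\qquad\dot{A}=(D_{l}A)\circ p_{l}+i[W,A].\label{dot}
\end{equation}

The force is $\mathbf{F}\equiv\dot{\mathbf{p}}=[H,\mathbf{e}^{a}D_{a}+\mathbf{M}/2]$.
Let $\Omega_{ab}\psi=[D_{a},D_{b}]\psi$ be the curvature of $D$, and $R_{ab}$ the
Ricci tensor. Commuting derivatives, we have
\begin{align}
\Delta\mathbf{e}_{a}&=\nabla^{b}\mathbf{h}_{ab}
=\nabla_{a}\mathbf{M}+R_{ab}\mathbf{e}^{b},\label{codazzi}\\
D^{2}D_{a}\psi&=D_{a}D^{2}\psi+R_{ab}D^{b}\psi
-2\Omega_{ab}D^{b}\psi-(D^{b}\Omega_{ab})\psi,
\end{align}
and therefore
\begin{align}
[D^{2},\mathbf{e}^{a}D_{a}+\tfrac{1}{2}\mathbf{M}]
={}&2\mathbf{h}^{ab}D_{a}D_{b}
+(\Delta\mathbf{e}^{a}+\nabla^{a}\mathbf{M}+R^{ab}\mathbf{e}_{b})D_{a}
\nonumber\\
&+\tfrac{1}{2}\Delta\mathbf{M}
-\mathbf{e}^{a}\big(2\Omega_{ab}D^{b}+(D^{b}\Omega_{ab})\big).
\end{align}
By (\ref{codazzi}), the first two terms add up to $2D_{a}\mathbf{h}^{ab}D_{b}$;
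for $\Omega=0$ this is the familiar virial identity. Put
$G_{ij}=ie_{i}^{a}e_{j}^{b}\Omega_{ab}$. Using (\ref{j1}) and
$\mathbf{h}^{ab}\Omega_{ab}=0$, we obtain
\begin{align}
\mathbf{F}&=-D_{a}\mathbf{h}^{ab}D_{b}-\tfrac{1}{4}\Delta\mathbf{M}
-\nabla_{\Sigma}V_{g}+\mathbf{T},\label{F}\\
T_{i}&\equiv G_{ij}\circ p_{j}-\big(D_{i}(W-V_{g})\big).\label{T}
\end{align}
The operator $\mathbf{T}$ has tangential coefficients, and its first-order part
vanishes only for $\Omega=0$. Thus $\mathbf{T}=0$ \textit{is equivalent to
(\ref{sol}).}

The potential $V_{g}$ is singled out by a geometric identity. Let
$B_{ab}=\mathbf{h}_{ac}\cdot\mathbf{h}_{b}{}^{c}$. Take the divergence of
$\mathbf{e}_{b}\cdot\nabla_{a}\mathbf{M}=-\mathbf{M}\cdot\mathbf{h}_{ab}$, and use
$\mathbf{M}\cdot\nabla^{a}\mathbf{h}_{ab}=\frac{1}{2}\nabla_{b}\mathbf{M}^{2}$
from (\ref{codazzi}). This gives
\begin{equation}
\mathbf{e}_{b}\cdot\Delta\mathbf{M}
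=-2\nabla^{a}(\mathbf{M}\cdot\mathbf{h}_{ab})
+\tfrac{1}{2}\nabla_{b}\mathbf{M}^{2}.
\end{equation}
The Gauss equation $R_{ab}=\mathbf{M}\cdot\mathbf{h}_{ab}-B_{ab}$ and the Bianchi
identity $\nabla^{a}R_{ab}=\frac{1}{2}\nabla_{b}R_{c}{}^{c}$ then yield
\begin{equation}
-\tfrac{1}{2}\nabla^{a}B_{ab}-\tfrac{1}{4}\mathbf{e}_{b}\cdot\Delta\mathbf{M}
=\tfrac{1}{2}\nabla^{a}R_{ab}-\tfrac{1}{8}\nabla_{b}\mathbf{M}^{2}
=\nabla_{b}V_{g}.\label{key}
\end{equation}

For a tangent field $\boldsymbol{\xi}=\xi^{a}\mathbf{e}_{a}$ we have
$\boldsymbol{\xi}\cdot\mathbf{h}^{ab}=0$ and
$\mathbf{h}^{ab}\cdot\nabla_{b}\boldsymbol{\xi}=B^{ab}\xi_{b}$. By (\ref{j2}),
$\xi_{j}\circ(D_{a}h_{j}^{ab}D_{b})=\frac{1}{2}\nabla_{a}(B^{ab}\xi_{b})$.
Combining this with (\ref{F}) and (\ref{key}), we arrive at
\begin{equation}
\xi_{j}\circ F_{j}=\xi_{j}\circ T_{j}
-\tfrac{1}{2}B^{ab}(\nabla_{a}\boldsymbol{\xi})\cdot\mathbf{e}_{b}.\label{master}
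\end{equation}
In particular, define $(J\mathbf{F})_{i}=P_{ij}\circ F_{j}$. The choice
$\xi_{j}=P_{ij}$ has $(\nabla_{a}\boldsymbol{\xi})\cdot\mathbf{e}_{b}
=(\mathbf{h}_{ab})_{i}$, so that
\begin{equation}
J\mathbf{F}=\mathbf{T}-\tfrac{1}{2}B^{ab}\mathbf{h}_{ab},\qquad
J^{2}\mathbf{F}=\mathbf{T}.\label{JF}
\end{equation}
The second equation holds because $J\mathbf{T}=\mathbf{T}$ by (\ref{j1}), while
$J$ annihilates a normal vector function.

\textit{Case 1: motion on cylinders} This case shows that no uniqueness statement
can hold for all orderings. Drop the motion along the axis, and consider scalar
wave functions on an arc of the cross section, with arc length $s$, unit tangent
$\mathbf{t}$ and curvature $\kappa>0$. Classically,
$\rho\,\mathbf{t}\cdot\dot{\mathbf{p}}=0$ is the same condition for every
$\rho(s)>0$. By (\ref{master}), its symmetrized form is
\begin{equation}
(\rho t_{j})\circ F_{j}=-\rho\,(W-V_{g})^{\prime}
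-\tfrac{1}{2}\kappa^{2}\rho^{\prime}=0,\qquad V_{g}=-\kappa^{2}/8.
\end{equation}
A constant $\rho$ gives $V_{g}$, as in Ref.~\onlinecite{lhl}. The rotationally
invariant choice $\rho=\kappa^{\lambda}$ gives instead
$W=-(1+2\lambda)\kappa^{2}/8+\mathrm{const}$. Any prescribed $W$ is obtained with
$\rho=\exp[-2\int\kappa^{-2}(W-V_{g})^{\prime}ds]$, and on a short arc this $\rho$
is a function of the normal direction alone. To fix $W$, one must therefore
exclude both curvature-dependent coefficients and coefficients that prefer a
direction in space. Statement (II) says that, for real Hermitian orderings, these
two exclusions suffice.

\textit{Case 2: motion on 2D surfaces and hypersurfaces} Here
$\mathbf{h}_{ab}=\sigma_{ab}\mathbf{n}$,
$\nabla_{a}\mathbf{n}=-\sigma_{a}{}^{b}\mathbf{e}_{b}$ and $M=\tr\sigma$. The
classical law is
$\dot{\mathbf{p}}=-\mathbf{n}(\mathbf{p}\cdot\nabla\mathbf{n}\cdot\mathbf{p})/\mu$.
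We claim that its exact quantum form is
\begin{equation}
[\mathbf{p},H]=-\frac{i\hbar}{2\mu}\,\mathbf{n}\circ(3\Pi-n_{l}\Pi n_{l}),\qquad
\Pi\equiv\big((\partial_{k}n_{j})\circ p_{k}\big)\circ p_{j}.\label{hyp}
\end{equation}
The only dummy factor is $n_{l}n_{l}=1$. It is the same for cylinders, the torus,
the quadrics and all other surfaces, and no differential equation has to be
solved.

By (\ref{j1}), $n_{j}\circ p_{j}=0$. The time derivative of this identity, with
(\ref{dot}), (\ref{F}) and (\ref{j2}), gives
\begin{equation}
\Pi=-n_{j}\circ F_{j}=D_{a}\sigma^{ab}D_{b}
+\tfrac{1}{4}(\Delta M-M\tr\sigma^{2}).\label{Pi}
\end{equation}
Then $n_{l}\Pi n_{l}=\Pi-\frac{1}{2}[n_{l},[n_{l},\Pi]]=\Pi-\tr\sigma^{3}$ by
(\ref{j3}). Moreover,
\begin{equation}
(n_{i}n_{j})\circ F_{j}-n_{i}\circ(n_{j}\circ F_{j})
=\tfrac{1}{4}[n_{i},[n_{j},F_{j}]]=0,
\end{equation}
by (\ref{j3}) and $n_{j}\nabla_{b}n_{j}=0$. Hence
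$\mathbf{F}-J\mathbf{F}=-\mathbf{n}\circ\Pi$, and (\ref{JF}) becomes
\begin{equation}
\mathbf{F}=\mathbf{T}-\mathbf{n}\circ\big(\Pi+\tfrac{1}{2}\tr\sigma^{3}\big)
=\mathbf{T}-\tfrac{1}{2}\,\mathbf{n}\circ(3\Pi-n_{l}\Pi n_{l}).
\end{equation}
So (\ref{hyp}) holds exactly when $\mathbf{T}=0$, that is, for the operators
(\ref{sol}).

Two known results provide checks. On the unit sphere with outward normal,
$\Pi+\frac{1}{2}\tr\sigma^{3}=-\Delta+d(d-2)/4=2H$, which reproduces
$\mathbf{F}=-(\mathbf{n}H+H\mathbf{n})$. \cite{liu13} On any hypersurface,
$D_{a}\sigma^{ab}D_{b}=p_{j}(\partial_{k}n_{j})p_{k}$, so for $\mathbf{T}=0$
\begin{equation}
\mathbf{F}+\mathbf{n}\circ\big(p_{j}(\partial_{k}n_{j})p_{k}\big)
=-\tfrac{1}{4}\,\mathbf{n}\,(\Delta M-M\tr\sigma^{2}+2\tr\sigma^{3}).
\end{equation}
The last bracket is the Euclidean Laplacian of the mean curvature of the parallel
surfaces, so the right-hand side is the residual force of
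Refs.~\onlinecite{force,ehrenfest}. That force is thus the difference between two
orderings of the classical force. With the ordering (\ref{hyp}), the Ehrenfest
relation holds with no remainder.

The dummy factor cannot be replaced by mere permutations. In
$-n_{i}(\partial_{k}n_{j})p_{j}p_{k}$, each of the two functions can stand to the
left of, between, or to the right of the momenta. \textit{No combination of these
nine orderings with surface-independent weights equals }$\mathbf{F}$\textit{ for
the operators (\ref{geo}) on all }$2D$\textit{ surfaces.} To see this, take $M$
constant and write $\sigma_{jk}=-\partial_{k}n_{j}$. Acting on functions,
\begin{gather}
ip_{k}f=\partial_{k}f+\tfrac{1}{2}Mn_{k}f,\qquad
ip_{j}(fn_{j})=-\tfrac{1}{2}Mf,\qquad ip_{j}\xi_{j}=\nabla_{a}\xi^{a},\nonumber\\
\sigma_{jk}\,ip_{j}(fn_{k})=-f\tr\sigma^{2},\qquad
ip_{k}(f\sigma_{jk})=\sigma_{jk}\partial_{k}f+fn_{j}\tr\sigma^{2}.
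\end{gather}
These rules show that each ordering maps a function locally equal to $1$ to
$-\epsilon\,\sigma^{ab}\nabla_{a}\nabla_{b}\mathbf{n}
+\frac{1}{2}\epsilon^{\prime}\mathbf{n}M\tr\sigma^{2}$. Here $\epsilon=1$ if
$n_{i}$ stands to the right of both momenta, $\epsilon^{\prime}=1$ if
$\sigma_{jk}$ does not stand between them, and they are zero otherwise. The
Codazzi equation gives $-\sigma^{ab}\nabla_{a}\nabla_{b}\mathbf{n}
=\frac{1}{2}\nabla_{\Sigma}\tr\sigma^{2}+\mathbf{n}\tr\sigma^{3}$ and
$\Delta\mathbf{n}=-\mathbf{n}\tr\sigma^{2}$. Comparison with (\ref{F}) requires
two constants $c,c^{\prime}$ such that
\begin{equation}
c\big(\tfrac{1}{2}\nabla_{\Sigma}\tr\sigma^{2}+\mathbf{n}\tr\sigma^{3}\big)
+c^{\prime}\mathbf{n}M\tr\sigma^{2}
=\tfrac{1}{4}\nabla_{\Sigma}\tr\sigma^{2}+\tfrac{1}{4}\mathbf{n}M\tr\sigma^{2}.
\end{equation}
The circular cylinder gives $c+c^{\prime}=1/4$ and the sphere gives
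$2c+4c^{\prime}=1$, so $c=0$. The catenoid gives $c=1/2$, a contradiction.

\textit{Case 3: motion on a general submanifold} We now prove (I). By
(\ref{dot}), the curly bracket in (\ref{main}) is
$\Phi_{j}=\dot{P}_{jk}\circ p_{k}$. The time derivative of
$P_{jk}\circ p_{k}=p_{j}$ gives $\boldsymbol{\Phi}=(1-J)\mathbf{F}$. By
(\ref{JF}),
\begin{equation}
(1+J)\boldsymbol{\Phi}=(1-J^{2})\mathbf{F}=\mathbf{F}-\mathbf{T}.\label{proofI}
\end{equation}
Equation (\ref{main}) reads $\mathbf{F}=(1+J)\boldsymbol{\Phi}$. It is therefore
equivalent to $\mathbf{T}=0$, and so to (\ref{sol}). For the remaining commutator,
note that the operators $L_{\xi}=\xi^{a}D_{a}+\frac{1}{2}\nabla_{a}\xi^{a}$ obey
$[L_{\xi},L_{\eta}]=L_{[\xi,\eta]}+\xi^{a}\eta^{b}\Omega_{ab}$. We have
$ip_{i}=L_{\xi}$ for $\boldsymbol{\xi}=\nabla_{\Sigma}x_{i}$, and the Lie bracket of
$\nabla_{\Sigma}x_{i}$ and $\nabla_{\Sigma}x_{j}$ has the components
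$\partial_{i}P_{jk}-\partial_{j}P_{ik}$. Hence
\begin{equation}
[p_{i},p_{j}]=i(\partial_{j}P_{ik}-\partial_{i}P_{jk})\circ p_{k}+iG_{ij}.
\end{equation}
Since $G_{ij}=0$ for a flat connection, (I) is proved.

The same calculation answers the question left open in Ref.~\onlinecite{liu16}.
For a tangent field $\boldsymbol{\xi}$, the operator
$[p_{i},[p_{j},\xi_{j}]]=-\partial_{i}\nabla_{a}\xi^{a}$ is a combination of
orderings of $\xi_{j}p_{i}p_{j}$ with total weight zero. Adding it to
$(1+J)\boldsymbol{\Phi}$ changes the potential to $V_{g}+\nabla_{a}\xi^{a}$, which
is locally arbitrary. With unrestricted orderings, then, the GCFL admits every
potential. What distinguishes $V_{g}$ is statement (II), to which we turn.

Let $\nu(\mathbf{x})$ be the normal space at $\mathbf{x}$, with an orientation
chosen locally, regarded as a point of the Grassmannian of oriented
$(N-d)$-planes. The projector $P$ is a function of $\nu$, and on a hypersurface
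$\nu$ is just $\mathbf{n}$. Consider a finite sum
\begin{equation}
\mathcal{A}=\frac{1}{2}\sum_{s}\big(\alpha_{s}F_{j}\beta_{sj}
+\beta_{sj}F_{j}\alpha_{s}\big),\label{A}
\end{equation}
where the $\alpha_{s}(\nu)$ are smooth real functions, and the $\beta_{sj}(\nu)$
are smooth functions with values in real Cartesian tensors of any fixed rank. The
factors to the left and to the right of $F_{j}$ are recorded by the kernel
\begin{equation}
K_{j}(\nu,\nu^{\prime})=\frac{1}{2}\sum_{s}\big(\alpha_{s}(\nu)
\beta_{sj}(\nu^{\prime})+\beta_{sj}(\nu)\alpha_{s}(\nu^{\prime})\big).
\end{equation}
Write $K\mathbf{v}=K_{j}v_{j}$ and $K^{0}(\nu)=K(\nu,\nu)$. We call
$\mathcal{A}=0$ a \textit{covariant ordering of d'Alembert's principle} if

(a) $K(U\nu,U\nu^{\prime})U\mathbf{v}=U[K(\nu,\nu^{\prime})\mathbf{v}]$ for all
$U\in O(N)$, where $U$ acts on every tensor index;

(b) $K^{0}(\nu)\mathbf{v}=0$ if and only if $\mathbf{v}$ lies in $\nu$.

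Condition (b) says that the classical limit $K^{0}\dot{\mathbf{p}}=0$ is
d'Alembert's principle. Condition (a) holds for the Hermitian part of any real
combination of products of one $F_{j}$ with any number of factors $P_{kl}$ (or
$n_{k}$), taken in any order and with any contraction of indices.

To prove (II), use
$\frac{1}{2}(\alpha F\beta+\beta F\alpha)=(\alpha\beta)\circ F
-\frac{1}{2}[\alpha,[\beta,F]]$. By (b), each tensor component of $K_{j}^{0}$ is a
tangent field in the index $j$, so (\ref{master}) applies to the first term. The
double commutator is given by (\ref{j3}) and (\ref{F}). We find
\begin{align}
\mathcal{A}&=K_{j}^{0}\circ T_{j}+Z,\label{AZ}\\
Z&=-\tfrac{1}{2}B^{ab}\,dK^{0}(\nu_{a})\,\mathbf{e}_{b}
+dd^{\prime}K(\nu_{a},\nu_{b})\,\mathbf{h}^{ab}.
\end{align}
Here $\nu_{a}$ is the derivative of $\nu(\mathbf{x})$ along $\mathbf{e}_{a}$, and
$dd^{\prime}K$ is the mixed differential of $K$ in its two arguments at
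$\nu^{\prime}=\nu$. The tensor function $Z$ depends on the ordering but not on $D$
or $W$.

The two terms of (\ref{AZ}) are separated by a parity. Fix a point of $\Sigma$,
and take in (a) the constant matrix $r=Q-P$ of that point. It fixes $\nu$ and its
orientation, reverses $\mathbf{e}_{a}$, and preserves $\mathbf{h}^{ab}$. A tangent
vector to the Grassmannian at $\nu$ is a linear map from normal to tangent
vectors, on which $r$ acts by conjugation, so $r$ also reverses $\nu_{a}$. Each
term of $Z$ contains two reversed factors. Condition (a) and its derivatives
therefore give
\begin{equation}
rZ=Z,\qquad r(K^{0}\mathbf{e}^{a})=-K^{0}\mathbf{e}^{a}.\label{parity}
\end{equation}

Suppose that $\mathcal{A}=0$. Its first-order part gives
$(K^{0}\mathbf{e}^{a})\Omega_{ab}=0$. The $d$ tensors $K^{0}\mathbf{e}^{a}$ are
linearly independent by (b), so $\Omega=0$. What remains is
\begin{equation}
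(K^{0}\mathbf{e}^{a})\,D_{a}(W-V_{g})=Z.
\end{equation}
By (\ref{parity}) the left-hand side is odd and the right-hand side is even, so
both vanish. Thus $\mathcal{A}=0$ is equivalent to $\mathbf{T}=0$ together with
$Z=0$. An ordering with $Z\neq0$ has no solution, and all orderings with $Z=0$
have the same solutions (\ref{sol}). Finally, $J^{2}\mathbf{F}=0$ is a covariant
ordering, and it has $Z=0$ by (\ref{JF}). This proves (II).

The condition $n_{i}\circ F_{j}-n_{j}\circ F_{i}=0$ of Ref.~\onlinecite{lhl} is one
member of this class. Its $Z$ is proportional to
$(\sigma^{3})^{ab}\mathbf{e}_{a}\wedge\mathbf{e}_{b}=0$, so that result is
recovered. The simplest candidate in higher codimension, $J\mathbf{F}=0$, has
$Z=-\frac{1}{2}B^{ab}\mathbf{h}_{ab}$ and is unsolvable already for a circle. Any
such ordering can be repaired without changing its classical limit: by (\ref{j1})
and (\ref{parity}),
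$\frac{1}{2}(1-r(\mathbf{x}))\circ\mathcal{A}=K_{j}^{0}\circ T_{j}$.

\textit{Case 4: motion with transverse angular momentum} Let $N-d\geq2$, and let
the normal bundle be oriented, with local orthonormal frames
$\mathbf{n}_{\alpha}$. Suppose that the frozen transverse state belongs to an
irreducible unitary representation of $SO(N-d)$, so that the wave functions are
sections of the associated bundle. An infinitesimal rotation
$\omega_{\alpha\beta}$ of the normal space acts on them as
$(i/2\hbar)\omega_{\alpha\beta}S_{\alpha\beta}$, and
$S_{kl}=n_{\alpha k}n_{\beta l}S_{\alpha\beta}$ is the transverse angular momentum.
For an isotropic well, the confining technique gives \cite{maraner,mitchell,fh,sj}
\begin{equation}
H=-\frac{\hbar^{2}}{2\mu}D^{\perp a}D_{a}^{\perp}+V_{g},\qquad
D_{a}^{\perp}=\nabla_{a}+\frac{i}{2\hbar}
(\mathbf{n}_{\alpha}\cdot\nabla_{a}\mathbf{n}_{\beta})S_{\alpha\beta}.\label{thin}
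\end{equation}
The connection $D^{\perp}$ is induced by the normal connection $Q\nabla_{a}$,
whose curvature is $Q[\nabla_{a}P,\nabla_{b}P]Q$. Its field strength is therefore
$G_{ij}^{\perp}=-(\partial_{i}P_{kl})(\partial_{j}P_{lm})S_{km}$. The generators
are parallel under this connection, which means
$Q_{ik}Q_{jl}D_{a}^{\perp}S_{kl}=0$.

Classically, such a particle obeys Wong's equations \cite{wong} for the normal
connection. There is no torque within the normal space, $Q\dot{S}Q=0$, and the
force $G_{ij}^{\perp}p_{j}/\mu$ is added to (\ref{gcfl}). We quantize these as
\begin{gather}
(Q_{ik}Q_{jl})\circ[S_{kl},H]=0,\label{torque}\\
[p_{i},H]=\frac{i\hbar}{\mu}\,(\delta_{ij}+P_{ij})\circ
\Big\{\big((\partial_{l}P_{jk})\circ p_{l}\big)\circ p_{k}\Big\}
+\frac{i\hbar}{\mu}\,G_{ij}^{\perp}\circ p_{j}.\label{wong}
\end{gather}
The precise form of (III) is that \textit{(\ref{kin}), (\ref{torque}) and
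(\ref{wong}) hold if and only if }$\mathbf{p}$\textit{ and }$H$\textit{ have the
form (\ref{gen}) with }$D_{a}=D_{a}^{\perp}+iA_{a}$\textit{, where }$A$\textit{ is
a real closed one-form, and }$W=V_{g}+\mathrm{const}$.

Indeed, (\ref{kin}) gives (\ref{gen}), and we may write
$D_{a}=D_{a}^{\perp}+iA_{a}$ with Hermitian matrices $A_{a}$. Then
$Q_{ik}Q_{jl}D_{a}S_{kl}=i[A_{a},S_{ij}]$. By (\ref{dot}) and (\ref{j1}),
condition (\ref{torque}) becomes
\begin{equation}
\big(e_{m}^{a}[A_{a},S_{ij}]\big)\circ p_{m}+[W,S_{ij}]=0.
\end{equation}
Its first-order part gives $[A_{a},S_{ij}]=0$, and then $[W,S_{ij}]=0$. By Schur's
lemma, (\ref{torque}) thus holds exactly when $A_{a}$ and $W$ are real scalar
functions. Next, by (\ref{proofI}), Eq.~(\ref{wong}) is equivalent to
$T_{i}=G_{ij}^{\perp}\circ p_{j}$. In view of (\ref{T}), this means that
$G=G^{\perp}$, i.e., $\nabla_{a}A_{b}=\nabla_{b}A_{a}$, and that $W-V_{g}$ is
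constant. This proves (III).

The non-Abelian part of the connection is fixed by the torque condition alone.
The proof of (II) also carries over, with $F_{i}$ replaced by
$F_{i}-G_{ij}^{\perp}\circ p_{j}$ and $G$ by $G-G^{\perp}$, so the result is again
the same for all solvable covariant orderings.

\textit{Conclusions and discussions} The enlarged canonical quantization scheme
can be carried out exactly on every submanifold of Euclidean space. The GCFL has
the universal operator form (\ref{main}), or (\ref{hyp}) on a hypersurface, which
replaces the surface-by-surface differential equations for dummy factors and
leaves no residual force. Its only solution, up to Aharonov--Bohm phases and a
constant, is that of the confining technique, and this remains true when the
induced gauge field is present. Unrestricted orderings admit any potential. The
geometric potential is selected by d'Alembert's principle, provided that the
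principle is written covariantly and with the tangent plane alone, and Case 1
shows that neither proviso can be dropped. We have assumed a flat ambient space
and, in Case 4, an isotropic transverse well. All relations are identities on
smooth compactly supported wave functions, so they do not select boundary
conditions when $\Sigma$ has an edge.

\end{document}
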